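\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp bounds for zeros of modular forms of level 2]{Sharp bounds for zeros of weakly holomorphic modular forms of level 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_{k,n}=q^{-n}+\cdots$ run through the canonical basis of weight $k$ modular forms for $\Gamma_0(2)$ with poles only at $\infty$. We prove, with no restriction on $n$, that the number of zeros of $f_{k,n}$ off the lower boundary of the fundamental domain is at most $2\lfloor k/4\rfloor$ if $k\geq0$ and at most $\lceil |k|^3/n^2\rceil$ if $k<0$. The first bound is attained in every weight. As $k\to-\infty$, the threshold for all zeros to lie on the lower boundary is $n\sim(0.05488\ldots)|k|^{3/2}$, where the constant comes from the partial theta function.
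\end{abstract}

\maketitle

\section{Introduction}

The valence formula says how many zeros a modular form has, but not where they are. For several natural families, many of the zeros are known to lie on the boundary of a fundamental domain. In this paper we determine, for one such family of level 2, how many zeros can fail to do so.

The model for such results is the theorem of F.~K.~C. Rankin and Swinnerton-Dyer~\cite{RSD} that the zeros of the Eisenstein series $E_k$ in the standard fundamental domain for $\SL_2(\Z)$ are on the unit circle. Their proof extracts a cosine from the largest terms of the series and counts sign changes. R.~A. Rankin~\cite{Ra} treated Poincar\'e series in this way, and Asai, Kaneko, and Ninomiya~\cite{AKN} treated the Faber polynomials of the $j$-function.

By integrating a generating function, Duke and Jenkins~\cite{DJ} reached the same conclusion for the canonical basis of weakly holomorphic forms of level 1 and any even weight, under a condition on the order of the pole. Basis elements outside their range have been studied by Raveh~\cite{Rav}, by Chiriac and Jorza~\cite{CJ}, and by Rudnick~\cite{Ru}, who found truncated exponentials as limits of Faber polynomials. There are analogous theorems for other groups with one cusp, due to Choi and Im~\cite{CI}, Hanamoto and Kuga~\cite{HK}, and Toomey~\cite{To}.

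Less is known when the lower boundary runs into a second cusp. For the canonical basis for $\Gamma_0(2)$, Garthwaite and Jenkins~\cite{GJ} placed asymptotically $\sqrt3/2$ of the zeros on the lower boundary, provided that the order of the pole is large compared to the weight. They also gave examples with zeros elsewhere. Positive proportions have likewise been obtained in level 3 in~\cite{GJ}, in level 4 by Haddock and Jenkins~\cite{HJ}, and in half integral weight by Folsom and Jenkins~\cite{FJ}. Choi and Im~\cite{CI2} located all zeros of certain forms for $\Gamma_0(2)$ on a different geodesic.

Here we follow the zeros of the level 2 basis into the cusp. We use the contour integral of~\cite{DJ,GJ} and, in positive weight, Poincar\'e series as in~\cite{Ra}. Near the cusp many terms have comparable size, and a single cosine is no longer a good approximation. We show that at suitable points these terms have almost the same argument, so that the sign of their sum can still be found. This gives bounds that are optimal in every nonnegative weight, and a sharp asymptotic threshold in negative weight.

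\section{Definitions and statement of results}\label{defs}

Write $e(z)=e^{2\pi iz}$ and $q=e(z)$. For even $k$, let $M_k^\sharp(2)$ consist of the weakly holomorphic modular forms of weight $k$ for $\Gamma_0(2)$ that are holomorphic at the cusp $0$. We use the fundamental domain with closure
\[
\mathcal F=\{z:\ |\Re z|\leq\tfrac12,\ |z\pm\tfrac12|\geq\tfrac12\}.
\]
The two halves of its lower boundary are equivalent. By \emph{the arc} we mean the left half, $z=-\frac12+\frac12e^{i\theta}$ with $0\leq\theta\leq\frac\pi2$, endpoints included.

As in~\cite{GJ}, we use the forms
\begin{gather*}
\psi(z)=\frac{\eta(z)^{24}}{\eta(2z)^{24}}=q^{-1}\prod_{m\geq1}(1-q^{2m-1})^{24},\\
F_2(z)=-\frac1{2\pi i}\frac{\psi'(z)}{\psi(z)}=1+24\sum_{m\geq1}\frac{(2m-1)q^{2m-1}}{1-q^{2m-1}},\\
S_4(z)=\frac{\eta(2z)^{16}}{\eta(z)^8}=q\Big(\sum_{m\geq0}q^{m(m+1)/2}\Big)^8=q+8q^2+28q^3+\cdots
\end{gather*}
of weights $0$, $2$ and $4$, and we put $F_0=1$. The series $1/\psi$, $F_2$ and $S_4$ have positive coefficients. As $\theta$ increases along the arc, the Hauptmodul $\psi$ decreases from $0$ to $-64$. The form $F_2$ vanishes at the endpoint $\theta=\frac\pi2$.

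Write $k=4\ell+k'$ with $k'\in\{0,2\}$. The canonical basis of $M_k^\sharp(2)$ consists of the forms
\[
f_{k,n}=S_4^\ell F_{k'}\,G_{k,n}(\psi)=q^{-n}+O(q^{\ell+1}),\qquad n\geq-\ell,
\]
where $G_{k,n}$ is a monic integer polynomial of degree $D=n+\ell$. Its roots correspond to the nontrivial zeros of $f_{k,n}$. Let $N(k,n)$ be the number of these zeros that are not on the arc. Equivalently, $N(k,n)$ is the number of roots of $G_{k,n}$ outside $[-64,0]$, counted with multiplicity.

Theorem 1 of~\cite{GJ} states that
\begin{equation}\label{GJbound}
N(k,n)\leq n+\ell-\Big\lfloor\tfrac{\sqrt3}2n+\tfrac k6\Big\rfloor
\end{equation}
if $\ell\geq0$ and $n\geq14\ell+8$, or if $\ell<0$ and $n\geq15|\ell|+8$. Our main result removes these hypotheses and gives a bound that does not grow with $n$.

\begin{thm}\label{main}
Let $k$ be even and $n>-\ell$.
\begin{enumerate}
\item[(a)] If $k\geq0$, then $N(k,n)\leq2\ell$. Thus at least $n-\ell$ of the $n+\ell$ nontrivial zeros of $f_{k,n}$ lie on the arc.
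\item[(b)] If $k<0$, then $N(k,n)\leq\lceil|k|^3/n^2\rceil$. If moreover $n\geq|k|^{3/2}$, then $N(k,n)=0$.
\end{enumerate}
\end{thm}

This is strictly stronger than \eqref{GJbound} whenever the latter applies. Indeed, the right side of \eqref{GJbound} then exceeds $2\ell$ if $\ell\geq0$. If $\ell<0$ it exceeds $|\ell|$, while the bound in (b) is at most $|\ell|$.

In weights $0$ and $2$, Theorem~\ref{main} puts all zeros on the arc. In every larger weight, zeros off the arc persist as $n$ grows, and we can count them exactly. In particular, part (a) is optimal for each $k$.

\begin{thm}\label{pos}
There is an absolute constant $C$ such that for $k\geq4$ and $n\geq Ck^3$,
\[
N(k,n)=\begin{cases}2\ell&\text{if $n+\lceil k/4\rceil$ is odd},\\ 2\ell-1&\text{if $n+\lceil k/4\rceil$ is even}.\end{cases}
\]
\end{thm}

Negative weights are governed by the partial theta function
\[
\Theta(t,x)=\sum_{j\geq0}t^{j(j+1)/2}x^j,\qquad 0<t<1.
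\]
We use the following known facts. Katkova, Lobova, and Vishnyakova~\cite{KLV} proved that $\Theta(t,\cdot)$ has only real zeros if and only if $t\leq t_1=0.3092493386\ldots$. By work of Kostov and Shapiro~\cite{KS} and Kostov~\cite{Ko1}, there is a sequence $0=t_0<t_1<t_2<\cdots$ tending to $1$ such that, for $t_s<t<t_{s+1}$, the real zeros of $\Theta(t,\cdot)$ are simple and there are exactly $2s$ nonreal zeros, counted with multiplicity. Put $\alpha_0=\infty$ and
\[
\alpha_s=\frac{\sqrt{\log(1/t_s)}}{2\pi^2},\qquad\text{so that}\quad\alpha_1=0.05488\ldots.
\]

\begin{thm}\label{neg}
Let $(k,n)$ run through a sequence with $n>-\ell$, $k\to-\infty$ and $n/|k|^{3/2}\to\alpha\in[0,\infty)$. If $\alpha_{s+1}<\alpha<\alpha_s$, then eventually $N(k,n)=2s$. If $\alpha<\alpha_1$, then eventually $N(k,n)>0$.

Consequently, for each $\eps>0$ and all sufficiently negative $k$, every nontrivial zero of $f_{k,n}$ is on the arc when $n\geq(\alpha_1+\eps)|k|^{3/2}$, and some zero is off the arc when $|\ell|<n\leq(\alpha_1-\eps)|k|^{3/2}$.
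\end{thm}

So, in contrast with level 1, no condition of the form $n\geq c|k|$ forces all zeros onto the arc. Kostov~\cite{Ko2} showed that $1-t_s\sim\pi/(2s)$, which gives $2s\alpha_s^2\to1/(4\pi^3)$. Hence the bound in Theorem~\ref{main}(b) cannot be replaced by $c|k|^3/n^2+O(1)$ for any $c<1/(4\pi^3)$.

In Section~\ref{genfn} we reduce Theorem~\ref{main} to a statement about signs and estimate the main term. Section~\ref{bounds} bounds the error, using elementary inequalities that are collected in Section~\ref{details}. Theorems~\ref{pos} and~\ref{neg} are proved in Section~\ref{sharp}.

\section{Generating functions and the main term}\label{genfn}

El-Guindy's generating function (\cite[Theorem 1.2]{ElG}; see \cite[Section 3]{GJ}) is
\begin{equation}\label{gen}
\sum_{n\geq-\ell}G_{k,n}(x)\,e(n\tau)=\frac{F_{2-k'}(\tau)}{S_4(\tau)^\ell}\cdot\frac{\psi(\tau)}{\psi(\tau)-x}.
\end{equation}
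For $|x|\leq64$ it converges when $\Im\tau\geq1$, since $|\psi(\tau)|\geq512$ there by Lemma~\ref{num}.

To work near the cusp $0$, put $\tilde f(\omega)=(\omega/i)^{-k}f(-1/(2\omega))$ for $f$ of weight $k$. The transformation law of $\eta$ gives
\begin{equation}\label{fricke}
\tilde\psi=\frac{2^{12}}\psi,\qquad \tilde F_2=2F_2,\qquad \tilde S_4=\frac{\vartheta^8}{16},\qquad\text{where }\ \vartheta(\omega)=\sum_{m\in\Z}(-1)^me(m^2\omega).
\end{equation}
The leading term $q^{-n}$ of $f_{k,n}$ becomes
\[
h(\omega)=(\omega/i)^{-k}e^{\pi in/\omega}.
\]
A point $z=-\frac12+\frac12e^{i\theta}$ of the arc with $\theta>0$ becomes
\[
w=-\frac1{2z}=\frac12+iv,\qquad v=\frac12\cot\frac\theta2\geq\frac12.
\]
Throughout, we write $p=|w|^2=v^2+\frac14$. Then $\sin\theta=v/p$, $1-\cos\theta=1/(2p)$, and $1-1/(12v^2)\leq v\theta\leq1$. Also
\[
h(w)=|w|^{-k}e^{A+i\phi(\theta)},\qquad A=\pi n\sin\theta,\qquad \phi(\theta)=\frac{k\theta}2+\pi n(1-\cos\theta).
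\]

Let $n\geq1$. The function $\phi$ is convex, with $\phi(0)=0$ and $\phi(\frac\pi2)\geq\pi D$. So there are unique points $0<\theta_1<\dots<\theta_D\leq\frac\pi2$ with $\phi(\theta_j)=\pi j$. At $\theta=\theta_j$ we have
\begin{equation}\label{AJ}
A=J-kv\theta,\qquad\text{where }\ J=2\pi jv\geq2\pi v.
\end{equation}

\begin{prop}\label{signs}
Let $n\geq1$ and $1\leq j\leq D$. Suppose either that $k\geq4$, $n>\ell$ and $j\geq2\ell$, or that $k\leq0$ and $jn^2\geq|k|^3$. Then $(-1)^j\tilde f_{k,n}(w)>0$ at $\theta=\theta_j$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Proposition~\ref{signs}]
Let $x_j$ be the value of $\psi(z)$ at $\theta_j$, so that $0>x_1>\dots>x_D\geq-64$. Since $\tilde S_4(w)>0$ and $\tilde F_2(w)\geq0$ by Lemma~\ref{num}, the proposition gives $(-1)^jG_{k,n}(x_j)>0$.

If $k\geq4$ and $n>\ell$, we obtain $D-2\ell$ roots in $(-64,0)$. If $k\geq4$ and $n\leq\ell$, then $D\leq2\ell$ and there is nothing to prove.

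If $k\leq0$, we obtain in the same way $N(k,n)\leq j_0=\max(1,\lceil|k|^3/n^2\rceil)$. By \eqref{gen}, $G_{k,n}(0)$ is the coefficient of $q^n$ in $S_4^{|\ell|}F_{2-k'}$, which is positive. When $j_0=1$ there is therefore a further root in $(x_1,0)$, and $N(k,n)=0$.

Finally, differentiating $f_{0,n}$ shows that $G_{2,n}(x)=xG_{0,n}'(x)/n$. The case $k=2$ thus follows from the case $k=0$ by Rolle's theorem.
\end{proof}

From now until the end of Section~\ref{bounds}, we take $\theta=\theta_j$. The cosets in $\Gamma_\infty\backslash\Gamma_0(2)$ are represented by matrices $\gamma$ with bottom row $(2c,d)$, where $d>0$ is odd and $\gcd(c,d)=1$. Each coset gives a term
\[
h_{c,d}=(w/i)^{-k}(2cz+d)^{-k}e(-n\gamma z).
\]
Since $2cz+d=(dw-c)/w$, we have $h_{c,1}=h(w-c)$ and
\begin{equation}\label{coset}
\Im\gamma z=\frac v{2|dw-c|^2},\qquad \frac{|h_{c,d}|}{|h(w)|}=\rho^{k/2}e^{-A(1-\rho)},\qquad\text{where }\ \rho=\frac p{|dw-c|^2}.
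\end{equation}
Let $u$ run over $\frac12+\Z$. Our main term $\Sigma$, and a measure $T$ of its size, are
\[
\Sigma=\sum_{|u|\leq v}h(u+iv),\qquad T=\sum_{0<u\leq v}\frac{|h(u+iv)|}{|h(w)|}\geq1.
\]
The terms for $u$ and $-u$ are conjugate, so $\Sigma$ is real. The two terms $u=\pm\frac12$ give the cosine used in~\cite{GJ}.

\begin{lem}\label{mainterm}
Suppose that $A\geq2\pi v$, which is automatic if $k\leq0$. Then
\[
\frac{(-1)^j\Sigma}{|h(w)|}\geq\begin{cases}2T-0.51&\text{if }k\geq0,\\ 2T-0.8&\text{if }k<0,\end{cases}
\qquad\text{and}\qquad T\geq\frac v{4\sqrt{A+\max(k,0)/2}}.
\]
\end{lem}

\begin{proof}
For $\frac12\leq u\leq v$, put $t=u/v$, $s=1/(2v)$, and
\[
\xi=\frac{u^2-1/4}{u^2+v^2}\leq\frac12,\qquad \mu=-\frac12\log(1-\xi)=\frac12\log\frac{1+t^2}{1+s^2},\qquad \lambda=\frac{\arctan s}s-\frac{\arctan t}t.
\]
The argument of $h(u+iv)$ is $k\arctan t+\pi nu/(u^2+v^2)$, and $e^{2iu\phi(\theta)}=(-1)^j$. Subtracting $2u\phi(\theta)$ from this argument gives
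\[
\frac{(-1)^jh(u+iv)}{|h(w)|}=e^{-X-iY},\qquad X=A\xi+k\mu,\qquad Y=t(A\xi+k\lambda).
\]
From $t/(1+t^2)\leq\arctan t\leq t$ we get
\begin{equation}\label{atan}
0\leq-\frac d{dt}\frac{\arctan t}t\leq\frac t{1+t^2}.
\end{equation}
Hence $0\leq\lambda\leq\mu$, and $\mu\leq\xi\log2$ by convexity. Let $B=A$ if $k\geq0$, and let $B=A-|k|\log2$ if $k<0$. Then $B>0$ by \eqref{AJ}, since $v\theta\geq\pi/4$. In both cases
\[
X\geq B\xi,\qquad 0\leq Y\leq (A/B)\,tX.
\]
For $u=\frac12$ we have $X=Y=0$. For $u\geq\frac32$, the inequality $X^4e^{-X}\leq(4/e)^4$ gives
\[
e^{-X}(1-\cos Y)\leq\frac{A^2t^2}{2B^2}X^2e^{-X}\leq\Big(\frac4e\Big)^4\frac{A^2t^2}{2B^4\xi^2}\leq2\Big(\frac4e\Big)^4\frac{A^2v^2}{B^4}\cdot\frac{u^2}{(u^2-1/4)^2}.
\]
The last fraction has sum $\frac14+\frac{\pi^2}{12}$ over $u\geq\frac32$. Therefore
\[
(-1)^j\Sigma/|h(w)|\geq2T-20.12\,A^2v^2/B^4.
\]
If $k\geq0$, the subtracted term is at most $20.12/(4\pi^2)<0.51$. If $k<0$, we may assume $v\geq\frac32$, as otherwise only $u=\frac12$ occurs. Put $b=|k|v\theta$. Then $A=J+b$, and $B\geq J+0.28b$ because $v\theta\geq\frac{26}{27}$. The quadratic form $(J+0.28b)^2-0.8J(J+b)$ is positive definite, so $B^2\geq0.8AJ$. The subtracted term is thus at most $20.12/(0.64\cdot4\pi^2)<0.8$.

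For the last assertion, put $A'=A+\max(k,0)/2\geq\pi$, so that $X\leq A'(u^2-\frac14)/v^2$. Let $m$ be the least positive integer with $m(m+1)>v^2/A'$. The $m$ values $u=\frac12,\dots,m-\frac12$ satisfy $u\leq v$ and $X\leq1$. Hence $T\geq m/e\geq v/(e\sqrt{2A'})$.
\end{proof}

\section{Bounding the integrals}\label{bounds}

We now prove Proposition~\ref{signs} by showing that $\tilde f_{k,n}(w)-\Sigma$ is too small to change the sign of $\Sigma$. All bounds on $\psi$, $F_2$, $S_4$ and $\vartheta$ used here come from Lemma~\ref{num} in the next section. We write
\[
\kappa(\tau)=\frac{\psi(\tau)}{\psi(\tau)-\psi(z)},
\]
and note that $|\kappa(\tau)|\leq\frac87$ when $\Im\tau\geq1$.

\subsection{Weights $k\geq4$}
Here $n\geq2$ and $j\geq2\ell$. We first observe that $n(1-\cos\theta)\geq1$. Otherwise $\theta<\frac\pi3$, and then $\phi(\theta)<k\pi/6+\pi\leq2\pi\ell$, a contradiction. It follows that
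\[
A=2\pi vn(1-\cos\theta)\geq2\pi v,\qquad A\geq\pi\sqrt{2n-1}\geq\pi\sqrt3.
\]

Consider the absolutely convergent Poincar\'e series
\[
P=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(2)}q^{-n}\big|_k\gamma=q^{-n}+R,\qquad R=\sum_{m\geq1}a(m)q^m.
\]
It lies in $M_k^\sharp(2)$, so
\begin{equation}\label{Pf}
P-f_{k,n}=\sum_{m=1}^\ell a(m)f_{k,-m}.
\end{equation}

The value $\tilde P(w)$ is the sum of all the $h_{c,d}$. The terms not in $\Sigma$ have $\rho\leq\frac59$ if $d=1$, since then $|u|\geq\max(v,\frac32)$. They have $\rho\leq2/d^2$ if $d\geq3$. For each $d$,
\[
\sum_c\rho\leq\sum_u\frac p{u^2+d^2v^2}=\frac{\pi p\tanh(\pi dv)}{dv}\leq\frac{2\pi v}d\leq\frac Ad.
\]
By \eqref{coset} and the bound $A\geq\pi\sqrt3$, we get
\[
\frac{|\tilde P(w)-\Sigma|}{|h(w)|}\leq Ae^{-4A/9}\Big(\frac59+\sum_{d\geq3\text{ odd}}\frac2{d^3}\Big)\leq0.66Ae^{-4A/9}<0.33.
\]
Lemma~\ref{mainterm} now gives $(-1)^j\tilde P(w)/|h(w)|\geq2T-0.84\geq1.16T$. It remains to prove that
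\begin{equation}\label{goalpos}
\frac{|\tilde P(w)-\tilde f_{k,n}(w)|}{|h(w)|}=e^{-A}|P(z)-f_{k,n}(z)|<1.16T.
\end{equation}

Put $y=1/\sin\theta=v+1/(4v)\geq1$. By \eqref{gen} and \eqref{Pf},
\[
P(z)-f_{k,n}(z)=S_4(z)^\ell F_{k'}(z)\int_{iy}^{1+iy}\frac{F_{2-k'}(\tau)}{S_4(\tau)^\ell}\kappa(\tau)R(\tau)\,d\tau.
\]
We take absolute values in the series for $R$ and unfold the integral. There are at most $c$ reduced residues modulo $2c$, and $\pi n/y=A$. So, with $\tau=x+iy$,
\[
\int_0^1|R(\tau)|\,dx\leq\zeta(3)\int_\R|2\tau|^{-k}\exp\Big(\frac{Ay^2}{2|\tau|^2}\Big)dx\leq\zeta(3)(2y)^{-k}e^{A/2}y\sqrt{\frac{2\pi}A}.
\]
The last step follows on taking $x/|\tau|$ as the variable.

By \eqref{AJ}, we have $e^{-A/2}\leq e^{-2\pi\ell v+kv\theta/2}$. The factors depending on $k'$ contribute $|F_2(\tau)|\leq1.05$ if $k'=0$. If $k'=2$ they contribute $|F_2(z)|(2y)^{-2}e^{v\theta}\leq e/2$, since $|F_2(z)|\leq2p$ by \eqref{fricke}. As $\frac87\zeta(3)\sqrt{2\pi}\cdot\frac e2<4.7$, we obtain
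\[
e^{-A}|P(z)-f_{k,n}(z)|\leq4.7\,\beta^\ell\frac y{\sqrt A},\qquad \beta=\frac{|S_4(z)|\,e^{2\pi(y-v)+2v\theta}}{0.98\,(2y)^4}.
\]
In terms of $s=1/(2v)\in(0,1]$, equation \eqref{fricke} gives
\[
\beta=\frac{\vartheta(w)^8}{0.98\cdot256}\cdot\frac{\exp(\pi s+2s^{-1}\arctan s)}{(1+s^2)^2}.
\]
Both factors increase with $s$; by \eqref{atan}, the logarithmic derivative of the second is at least $\pi-3$. Taking $s=1$ gives $\beta\leq0.216$. Taking $s=\frac1{12}$ gives $\beta\leq0.04$ for $v\geq6$.

If $v\leq6$, then $y\leq\sqrt{2\pi v}\leq\sqrt A$, and $4.7\cdot0.216<1.16$. If $v\geq6$, then $A\geq24\pi\ell-k>11k$, so Lemma~\ref{mainterm} gives $y/\sqrt A\leq4.2T$, and $4.7\cdot0.04\cdot4.2<1.16$. This proves \eqref{goalpos}.

\subsection{Weights $k\leq0$}
Write $K=-k$ and $L=-\ell$, so that $4L=K+k'$ and $jn^2\geq K^3$. Let $M=\lfloor v+\frac12\rfloor$. Put $V=2$ if $M=1$, and $V=v+1$ if $M\geq2$.

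We define a contour $\mathcal C$ from $-\frac12+\frac i{5M}$ to $\frac12+\frac i{5M}$. Its \emph{ends} are the two segments
\[
\Im\tau=\frac1{5M},\qquad \frac2{5M}\leq|\Re\tau|\leq\frac12.
\]
They are joined by the image under $\tau=-1/(2\omega)$ of the polygonal path with vertices
\[
M+\tfrac{iM}2,\qquad M+iV,\qquad -M+iV,\qquad -M+\tfrac{iM}2.
\]
We call the horizontal edge of this path the \emph{top} and its vertical edges the \emph{sides}. Since $V\leq2M$, the path lies in the disc with diameter $[0,5iM/2]$. This means that $\Im\tau\geq1/(5M)$ on $\mathcal C$.

We express $G_{k,n}(\psi(z))$ as a Fourier coefficient of \eqref{gen} and lower the contour to $\mathcal C$. Suppose first that $v>\frac12$. As in~\cite[Section 3]{GJ}, the poles are the points $\gamma z$, and crossing one adds $h_{c,d}$ to $\tilde f_{k,n}(w)$. If $d\geq3$, then $\Im\gamma z\leq1/(18v)<1/(5M)$, so the pole is not crossed. The poles with $d=1$ are at $\omega=u+iv$. They are crossed exactly when $|u|<M$, that is, when $|u|\leq v$. Hence
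\begin{equation}\label{contour}
\tilde f_{k,n}(w)-\Sigma=\frac{\tilde F_{k'}(w)}{\tilde S_4(w)^L}\int_{\mathcal C}S_4(\tau)^LF_{2-k'}(\tau)\kappa(\tau)e(-n\tau)\,d\tau.
\end{equation}
This identity does not use $\theta=\theta_j$, so it extends to $v=\frac12$ by continuity.

Let $I_{\rm top}$, $I_{\rm sides}$ and $I_{\rm ends}$ be the absolute values of the three contributions to the right side. On the top and sides we have $|\vartheta(\omega)|\leq\vartheta(w)$, and $0\leq F_2(w)\leq1$. By \eqref{fricke}, each of $I_{\rm top}$ and $I_{\rm sides}$ is therefore at most the corresponding integral
\begin{equation}\label{topside}
\int|h(\omega)|\,F_2(i\Im\omega)\,|\kappa|\,|d\omega|,\qquad \kappa=\frac1{1-\psi(\omega)/\psi(w)}.
\end{equation}
On the sides, $\psi(\omega)>0>\psi(w)$, so $0<\kappa<1$.

\medskip
\noindent\emph{Case 1: $v<\frac32$.} Here $M=1$ and $\Sigma=2(-1)^j|h(w)|$. From $\phi(\theta)=\pi j$ we get $1\leq j\leq n/(2p)$. Hence $K\leq n(2p)^{-1/3}\leq n$.

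We claim that $|h(\omega)|\leq h(2i)=2^Ke^{\pi n/2}$ on the top and sides. This is clear if $|\omega|\leq2$, since $\Im\omega/|\omega|^2\leq\frac12$. Otherwise $r=|\omega|^2/4$ lies in $[1,\frac54]$, and
\[
\log\frac{|h(\omega)|}{h(2i)}\leq\frac K2\log r-\frac{\pi n}2\Big(1-\frac1r\Big)\leq0.
\]

On the top, $|\psi(\omega)/\psi(w)|\geq0.9e^\pi$, so $I_{\rm top}\leq0.11\,h(2i)$. For the sides, we use $2\pi F_2(iy)\,dy=d\log\psi(iy)$ and $\psi(i/2)=8$. With $b=|\psi(w)|\leq64e^{2\pi v-\pi}$, this gives
\[
\frac{I_{\rm sides}}{h(2i)}\leq\frac1\pi\int_8^\infty\frac{b\,dx}{x(x+b)}=\frac1\pi\log\Big(1+\frac b8\Big)\leq2v-1+\frac{\log9}\pi\leq2v-0.3.
\]
Modulo $1$, the ends form the segment $\Im\tau=\frac15$, $|\Re\tau+\frac12|\leq\frac1{10}$. There $|2\tau+1|\geq\frac25$, and $\tau/(2\tau+1)$ has imaginary part at least $1$. By modularity, $|\kappa|\leq\frac87$, $|F_2(\tau)|\leq1.05\cdot\frac{25}4$ and $16|S_4(\tau)|\leq2$. Since $\tilde S_4(w)\geq\frac1{16}$, $\tilde F_2(w)\leq2$ and $L\leq K$, we find
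\[
I_{\rm ends}\leq1.5\cdot2^Ke^{2\pi n/5}\leq1.5e^{-\pi p/5}h(2i).
\]
The sum $2v-0.19+1.5e^{-\pi p/5}$ increases with $v$, and is less than $3.13$ at $v=\frac32$. So the total error is less than $3.13\,h(2i)$.

On the other hand,
\begin{align*}
\log\frac{|h(w)|}{h(2i)}&=\pi n\Big(\frac vp-\frac12\Big)-\frac K2\log\frac4p\\
&\geq\frac n{2p}\Big(\pi(2v-p)-\frac{(2p)^{2/3}}2\log\frac4p\Big)\geq\frac\pi2-\frac3e.
\end{align*}
Here we used that $2v-p\geq\frac12$, and that the last term in parentheses is largest at $p=4e^{-3/2}$. Thus $|\Sigma|>3.19\,h(2i)$, which settles Case 1.

\medskip
\noindent\emph{Case 2: $v\geq\frac32$.} We first claim that
\begin{equation}\label{KJ}
Jv\geq3.5K.
\end{equation}
If not, then $j<3.5K/(2\pi v^2)$ and $\pi n=Ap/v<K(1+3.5/v)p/v$. This gives
\[
jn^2<\frac{3.5}{2\pi^3}\Big(\frac{10}3\Big)^2\Big(\frac{10}9\Big)^2K^3<K^3,
\]
contrary to hypothesis. From \eqref{AJ}, \eqref{KJ} and $\theta p\geq v$ we obtain
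\begin{equation}\label{nK}
A\geq J+0.96K,\qquad \pi n=Ap/v\geq(J+K)v\geq K(v+3.5).
\end{equation}

\emph{The top.} By \eqref{nK},
\[
\log\frac{|h(w)|}{h(iV)}\geq K\Big(\frac{(v+3.5)(v-1/4)}{p(v+1)}-\frac1v\Big)\geq0.
\]
For real $|x|\leq M$, put $\xi=x^2/(x^2+V^2)$, which lies in $[x^2/(2V^2),\frac12]$. Since $K\leq\pi n/V$,
\[
\log\frac{|h(x+iV)|}{h(iV)}=-\frac{\pi n}V\xi-\frac K2\log(1-\xi)\leq-(1-\log2)\frac{\pi n}V\xi\leq-\frac{0.3\pi n}{2V^3}x^2.
\]
We integrate, using $\pi n\geq Av$ and $V\leq5v/3$. By Lemma~\ref{mainterm}, the integral of $|h(\omega)/h(w)|$ over the top is at most $10v/\sqrt A\leq40T$. Also $|\psi(\omega)/\psi(w)|\geq0.9e^{2\pi}$, so $|\kappa|\leq\frac1{480}$. By \eqref{topside},
\[
I_{\rm top}\leq0.09\,T|h(w)|.
\]

\emph{The sides.} Put $\sigma=M/\sqrt p$. As $|v-M|\leq\frac12$ and $M\geq2$, we have $\frac8{13}\leq\sigma^2\leq\frac85$. Define
\[
a_1=1-\frac p{2Mv}\geq1-\frac{0.53}\sigma,\qquad a_2=1-\frac{2p}{5Mv}\geq1-\frac{0.43}\sigma.
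\]
We will use the inequalities
\begin{gather}
0.96a_1\geq\tfrac12\log(1+\sigma^2),\qquad 0.96a_2\geq\log(4\sigma/3),\label{conc1}\\
v(a_1-0.2)\geq0.3M-0.225,\qquad va_2\geq0.6M-0.2.\label{conc2}
\end{gather}
For \eqref{conc1}, insert the lower bounds for $a_1$ and $a_2$. The differences of the two sides are then concave in $\log\sigma$, and positive at $\sigma=0.78$ and $\sigma=1.27$. In \eqref{conc2} the left sides are concave in $v$, so it is enough to check $v=M\pm\frac12$.

On the sides, $|h(\omega)|\leq(M^2+V^2)^{K/2}e^{\pi n/(2M)}$. Moreover,
\[
\frac12\log\frac{M^2+V^2}p-\frac12\log(1+\sigma^2)\leq\frac{V^2-p}{2(M^2+p)}\leq\frac{13(2v+3/4)}{42p}\leq\frac{0.7}v.
\]
By \eqref{KJ}, \eqref{nK} and \eqref{conc1},
\[
\log\frac{|h(\omega)|}{|h(w)|}\leq-a_1A+\frac K2\log(1+\sigma^2)+\frac{0.7K}v\leq-(a_1-0.2)J.
\]
The sides have total length at most $M+3$, and $\Im\omega\geq1$ on them. So \eqref{conc2} gives
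\[
\frac{I_{\rm sides}}{|h(w)|}\leq1.05(M+3)e^{-2\pi(0.3M-0.225)}<0.5,
\]
the largest value occurring at $M=2$.

\emph{The ends.} Here Lemma~\ref{num}(d) applies with $H\leq M/2$. It gives
\[
16|S_4(\tau)|\leq\frac{25}8M^4\leq\Big(\frac{4M}3\Big)^4,\qquad \Big|\frac{\psi(z)}{\psi(\tau)}\Big|\leq\frac{64e^{\pi M-\pi}}{512e^{2\pi(v-1)}}\leq\frac18.
\]
By \eqref{fricke}, we also have $|F_2(\tau)|\leq F_2(\frac i{5M})\leq1.05\cdot\frac{25}2M^2$. For either value of $k'$, it follows that
\[
I_{\rm ends}\leq15M^2(4M/3)^Ke^{2\pi n/(5M)}.
\]
By \eqref{nK}, \eqref{conc1} and \eqref{conc2},
\[
\frac{I_{\rm ends}}{|h(w)|}\leq15M^2(4\sigma/3)^Ke^{-a_2A}\leq15M^2e^{-2\pi(0.6M-0.2)}<0.12.
\]

The total error is at most $0.71\,T|h(w)|$, while $(-1)^j\Sigma\geq1.2\,T|h(w)|$ by Lemma~\ref{mainterm}. This completes the proofs of Proposition~\ref{signs} and Theorem~\ref{main}.

\section{Upper and lower bounds for the modular forms}\label{details}

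In this section we prove the inequalities used above. They depend only on the definitions in Section~\ref{defs} and on \eqref{fricke}.

\begin{lem}\label{num}
We have $\psi(i)=512$ and $\psi(i/2)=8$. Let $y=\Im\tau$.
\begin{enumerate}
\item[(a)] We have $|F_2(\tau)|\leq F_2(iy)$, $|S_4(\tau)|\leq S_4(iy)$ and $\psi(iy)\leq|\psi(\tau)|\leq|\psi(\frac12+iy)|$. Also $0<\vartheta(iy)<1$ and $|\vartheta(\tau)|\leq\vartheta(\frac12+iy)$, and $\vartheta(\frac12+iy)$ decreases to $1$ as $y$ increases.
\item[(b)] If $y\geq\frac12$, then $8\leq|\psi(\tau)|\leq64e^{2\pi y-\pi}$, $|\vartheta(\tau)|^8\leq1.942$ and $0\leq F_2(\frac12+iy)\leq1$.
\item[(c)] If $y\geq1$, then $512e^{2\pi(y-1)}\leq|\psi(\tau)|\leq1.05e^{2\pi y}$, $|F_2(\tau)|\leq1.05$ and $0.98\leq|S_4(\tau)|e^{2\pi y}\leq1.02$.
\item[(d)] If $|\Re\tau|\leq\frac12$ and $H=y/(2\min(|\tau|^2,9y^2))$, then
\[
64y^2|S_4(\tau)|\leq H^2+1,\qquad 2^{12}/|\psi(\tau)|\leq\max(512,\,64e^{2\pi H-\pi}).
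\]
\end{enumerate}
\end{lem}

\begin{proof}
The modular invariant equals $(\psi+256)^3/\psi^2$ and takes the value $1728$ at $i$. So $\psi(i)$ is the positive root of $(x+64)(x-512)^2$, and \eqref{fricke} then gives $\psi(i/2)$.

Part (a) follows from the series and products defining these functions. The product for $\psi$ also shows that $\psi(iy)e^{-2\pi y}$ increases with $y$ and that $|\psi(\frac12+iy)|e^{-2\pi y}$ decreases. The series for $F_2$ shows that $F_2(\frac12+iy)$ increases to $1$. Part (b) now follows from the values $\psi(i/2)=8$, $\psi(\frac{1+i}2)=-64$, $F_2(\frac{1+i}2)=0$ and $\vartheta(\frac{1+i}2)=\sum_me^{-\pi m^2}<1.08644$. Part (c) follows from $\psi(i)=512$ and $e^{-2\pi}<0.00187$.

For (d), choose $\gamma\in\Gamma_0(2)$ with $\tau'=\gamma\tau\in\mathcal F$. The point $\omega'=-1/(2\tau')$ is also in $\mathcal F$. The top row $(a,b)$ of $\gamma$ has $a$ odd, so
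\[
\Im\omega'=\frac y{2|a\tau+b|^2}\leq H.
\]
One of $\tau'$ and $\omega'$ has modulus at least $1/\sqrt2$, and hence imaginary part at least $\frac12$. Note that $y^2|S_4(\tau)|$ is invariant under $\Gamma_0(2)$, and that $t^2e^{-2\pi mt}$ decreases for $t\geq\frac12$ when $m\geq1$.

If $\Im\tau'\geq\frac12$, then $64y^2|S_4(\tau)|\leq16S_4(i/2)=\vartheta(i)^8<1$ and $|\psi(\tau)|\geq8$. If $t=\Im\omega'\geq\frac12$, then \eqref{fricke} gives
\[
64y^2|S_4(\tau)|=t^2|\vartheta(\omega')|^8\leq t^2+\tfrac14(0.942),\qquad 2^{12}/|\psi(\tau)|=|\psi(\omega')|\leq64e^{2\pi t-\pi}.\qedhere
\]
\end{proof}

\section{Sharpness of Theorem \texorpdfstring{\ref{main}}{1}}\label{sharp}

We now rescale $f_{k,n}$ near the cusp $0$ in order to find the zeros that Proposition~\ref{signs} does not locate.

\begin{proof}[Proof of Theorem~\ref{pos}]
It suffices to prove the formula for all late terms of an arbitrary sequence with $k\geq4$ and $n/\ell^3\to\infty$. All implied constants below are absolute.

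Put $Q=e(\omega)$ and $\tilde P(\omega)=\sum_{m\geq1}b(m)Q^m$. The classical Fourier expansions of Poincar\'e series \cite[Chapter 5]{RaBook} are
\begin{align*}
a(m)&=2\pi i^k\Big(\frac mn\Big)^{(k-1)/2}\sum_{c\geq2\text{ even}}\frac{K_c}c\,I_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big),\\
b(m)&=2\pi\Big(\frac{2m}n\Big)^{(k-1)/2}\sum_{c\geq1\text{ odd}}\frac{K_c}c\,I_{k-1}\Big(\frac{2\pi\sqrt{2mn}}c\Big).
\end{align*}
Here the $K_c$ are Kloosterman sums, with $|K_c|\leq c$, $K_1=1$ and $K_2=(-1)^{m+n}$. For integers $\nu\geq1$, the formula $I_\nu(x)=\frac1\pi\int_0^\pi e^{x\cos t}\cos\nu t\,dt$ shows that $I_\nu(x)\ll e^x/\sqrt x$, and that $I_\nu(x)\sim e^x/\sqrt{2\pi x}$ as $x/\nu^2\to\infty$. Since $I_{k-1}(x)/x^3$ is increasing, the terms after the first in each sum total at most a constant times the Bessel function in the second term. So, with
\[
W(m)=(m/n)^{(k-1)/2}(mn)^{-1/4}e^{2\pi\sqrt{mn}},\qquad \delta=(-1)^{n+\lceil k/4\rceil},
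\]
we have
\[
a(m)\ll W(m),\qquad b(m)\ll W(2m),\qquad a(\ell)\sim\tfrac\delta2W(\ell),\qquad b(2\ell)\sim W(4\ell).
\]

Put
\[
r=\tfrac1{16}\,2^{(1-k')/(4\ell)}e^{-\pi\sqrt{n/\ell}},\qquad Z=W(4\ell)r^{2\ell}=2^{k'/2-1}16^{-\ell}W(\ell),
\]
and suppose that $|Q|\leq re^{1/\ell}$. If $g=|m-2\ell|\geq1$, then $(\sqrt m-\sqrt{2\ell})^2\geq g/(10\ell)$. Hence
\[
\frac{|b(m)Q^m|}Z\leq\exp\Big(O(g)-\pi\sqrt{n/\ell}\,(\sqrt m-\sqrt{2\ell})^2\Big)\leq\exp\Big(O(g)-\frac{\pi g}{10}\sqrt{n/\ell^3}\Big).
\]
Summing over $m$ gives $\tilde P(\omega)/Z=(Q/r)^{2\ell}+o(1)$.

Next, Cauchy's estimate for \eqref{gen} on the circle $|e(\tau)|=e^{-2\pi}/\ell$ gives $G_{k,-m}(x)\ll(e^{2\pi}\ell)^{\ell-m}$ for $|x|\leq64$. For $m<\ell$ we also have
\[
W(m)/W(\ell)\leq e^{-\pi(\ell-m)\sqrt{n/\ell}}.
\]
So the terms $m<\ell$ in \eqref{Pf} are together negligible compared with the term $m=\ell$, for which $G_{k,-\ell}=1$. As $\ell r\to0$, we have $\tilde S_4^\ell\tilde F_{k'}\sim16^{-\ell}2^{k'/2}$. We conclude that
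\begin{equation}\label{ring}
\tilde f_{k,n}(\omega)/Z=(Q/r)^{2\ell}-\delta+o(1)
\end{equation}
uniformly for $|Q|\leq re^{1/\ell}$.

For each root $\zeta$ of $\zeta^{2\ell}=\delta$, Rouch\'e's theorem gives a zero at $Q=r\zeta e^{t/(2\ell)}$ with $|t|<1$. These $2\ell$ zeros have distinct $Q$ and large $\Im\omega$, so they are inequivalent. The arc corresponds to $Q\leq0$, so the zeros with $\zeta\neq-1$ are off the arc.

If $\delta=-1$, this gives $N(k,n)\geq2\ell$, and equality follows from Theorem~\ref{main}. If $\delta=1$, it gives $N(k,n)\geq2\ell-1$. In that case $G_{k,n}(0)<0$ by \eqref{ring}, while $G_{k,n}(x_{2\ell})>0$. So there is a root in $(x_{2\ell},0)$ besides the $D-2\ell$ roots already found, and $N(k,n)=2\ell-1$.
\end{proof}

The proof shows that the exceptional zeros are almost equally spaced around a small horocycle at the cusp $0$. In negative weight, the binomial in \eqref{ring} is replaced by a partial theta function.

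\begin{proof}[Proof of Theorem~\ref{neg}]
Again write $K=-k$ and $L=-\ell$. We may pass to subsequences freely. Let $G_{k,n}(x)=\sum_jc_jx^j$. By \eqref{gen}, for every $y>0$ and $j\geq0$,
\begin{equation}\label{cj}
c_j=\int_{-1/2+iy}^{1/2+iy}S_4(\tau)^LF_{2-k'}(\tau)\psi(\tau)^{-j}e(-n\tau)\,d\tau.
\end{equation}
In particular $c_{D-1}\geq8L$. If $N(k,n)=0$, then $c_{D-1}\leq64D$, so $D\geq L/8$. We may therefore assume that $n\geq9L/8$; when $\alpha>0$ this holds eventually in any case.

\medskip
\noindent\emph{Step 1: the coefficients.} We apply the saddle point method to \eqref{cj}. The function
\[
m(y)=-\frac1{2\pi}\frac d{dy}\log S_4(iy)
\]
is the mean of the probability distribution on the positive integers given by the terms of $S_4(iy)$. It decreases from $\infty$ to $1$, and \eqref{fricke} gives $m(y)=2/(\pi y)+o(1)$ as $y\to0$. Choose $y$ with $m(y)=n/L$. Then $y$ is bounded, so we may assume that $y\to y_*\geq0$. We have
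\[
1/(y\sqrt L)\to4\pi\alpha,
\]
and $y_*>0$ is possible only if $\alpha=0$. Put
\[
\chi_y(s)=\frac{S_4(iy+sy)}{S_4(iy)}\,e(-m(y)sy),
\]
so that $\chi_y(0)=1$ and $\chi_y'(0)=0$. On the complex disc $|s|\leq\frac12$, the functions $\chi_y$ converge uniformly to a limit of the form $\exp(-bs^2+O(s^3))$ with $b>0$. Indeed, if $y_*>0$, then $b$ is a positive multiple of the variance of the distribution. If $y_*=0$, then by \eqref{fricke} the limit is $(1-is)^{-4}e^{-4is}$, and $b=2$.

It follows that there are fixed $s_0,\rho_0\in(0,1)$ such that, eventually and for real $s$,
\begin{equation}\label{chi}
|\chi_y(s)|\leq e^{-bs^2/2}\quad(|s|\leq s_0),\qquad |\chi_y(s)|\leq\rho_0\quad\Big(s_0\leq|s|\leq\frac1{2y}\Big).
\end{equation}
For $y_*>0$, the second bound follows from the strict triangle inequality and compactness. For $y_*=0$, Lemma~\ref{num}(d) and $S_4(iy)\sim1/(256y^4)$ give $|\chi_y(s)|\leq(1+s_0^2)^{-2}+o(1)$.

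In \eqref{cj}, put $\tau=iy+ty/\sqrt L$. The ratios $F_2(\tau)/F_2(iy)$ and $\psi(iy)/\psi(\tau)$ have modulus at most $1$. For fixed $t$ they tend to $1$ and $e^{4\pi^2i\alpha t}$ respectively, by \eqref{fricke} if $y_*=0$ and by continuity otherwise. Since $1/y\ll\sqrt L$, the second range in \eqref{chi} is negligible. Dominated convergence gives
\begin{equation}\label{saddle}
\frac{\sqrt L\,c_j\,\psi(iy)^j}{y\,S_4(iy)^LF_{2-k'}(iy)e^{2\pi ny}}\longrightarrow\int_\R e^{-bt^2+4\pi^2i\alpha jt}\,dt.
\end{equation}
Thus, for each fixed $j$,
\begin{equation}\label{coefflim}
c_j\psi(iy)^j/c_0\longrightarrow a^{-j^2},\qquad\text{where }\ a=e^{2\pi^4\alpha^2}.
\end{equation}

A polynomial with only real roots satisfies $c_1^2\geq2c_0c_2$. If $\alpha=0$, then $c_1^2/(c_0c_2)\to1$, so eventually $N(k,n)>0$. From now on, let $\alpha>0$.

\medskip
\noindent\emph{Step 2: the limit function.} Fix $R>0$, and use \eqref{cj} at the height $y'=y+Ry^2$. We have $\psi(iy)/\psi(iy')\to e^{-\pi R}$, and
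\[
\frac{S_4(iy')^Le^{2\pi ny'}}{S_4(iy)^Le^{2\pi ny}}=\chi_y(iRy)^L=O_R(1).
\]
The bounds \eqref{chi} hold for $\chi_{y'}$ too, since $y'\to0$. We take absolute values in \eqref{cj} and compare with \eqref{saddle} for $j=0$. This gives $c_j\psi(iy)^j/c_0\ll_Re^{-Rj}$ eventually, uniformly in $j$. Together with \eqref{coefflim}, it shows that
\begin{equation}\label{limit}
\frac{G_{k,n}(\psi(iy)\xi)}{G_{k,n}(0)}\longrightarrow g(\xi)=\sum_{j\geq0}a^{-j^2}\xi^j=\Theta(a^{-2},a\xi)
\end{equation}
uniformly on compact subsets of the plane. If $\alpha<\alpha_1$, then $a^{-2}>t_1$ and $g$ has a nonreal zero. By Hurwitz's theorem, eventually $N(k,n)>0$.

\medskip
\noindent\emph{Step 3: counting the roots.} Suppose that $\alpha_{s+1}<\alpha<\alpha_s$, so that $t_s<a^{-2}<t_{s+1}$. On the circle $|\zeta|=1$,
\[
a^{-j^2}\zeta^{-j}g(a^{2j}\zeta)=\sum_{m\geq-j}a^{-m^2}\zeta^m\longrightarrow\sum_{m\in\Z}a^{-m^2}\zeta^m\qquad(j\to\infty).
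\]
The limit is positive, by Poisson summation. So for large $j$, the function $g$ has exactly $j$ zeros in $|\xi|<a^{2j}$ and none on the boundary. Fix such a $j>\alpha^{-2}$, large enough that this disc contains all $2s$ nonreal zeros of $g$.

At $\theta=\theta_j$, the equation $\phi(\theta)=\pi j$ forces $v\to\infty$, and it reads
\[
2\pi jv^2=\pi n-Kv+O(n/v^2+K/v).
\]
Hence $v\sim\pi n/K\sim\pi\alpha\sqrt K$ and $\pi n/K-v\to2\pi^3\alpha^2j$. Also $1/(2y)=\pi n/K+o(1)$. By \eqref{fricke},
\[
x_j/\psi(iy)\sim-e^{\pi/y-2\pi v}\longrightarrow-a^{2j}.
\]
So by \eqref{limit}, $G_{k,n}$ eventually has exactly $j$ roots in $|x|<|x_j|$. Since the real zeros of $g$ are simple and negative, exactly $2s$ of these roots are nonreal, and the others lie in $(x_j,0)$. Eventually $jn^2\geq K^3$, so Proposition~\ref{signs} puts the remaining $D-j$ roots in $(-64,x_j)$. Thus $N(k,n)=2s$.

For the last assertion of the theorem, suppose there were counterexamples with $k\to-\infty$. By Theorem~\ref{main}(b) they would have $n<K^{3/2}$. A subsequence on which $n/K^{3/2}$ converges would then contradict what we have just proved.
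\end{proof}

Some lower bound on $n$ is needed in Theorem~\ref{pos}. For example, all three roots of $G_{4,2}(x)=x^3+64x^2+552x+640$ lie in $(-64,0)$. We have not determined the exact value of $N(k,n)$ when $k\geq4$ and $n<Ck^3$, or when $k<0$ and $n$ is of smaller order than $|k|^{3/2}$. In those ranges Theorem~\ref{main} gives an upper bound.

\end{document}
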